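\documentclass{article}

\usepackage{a4wide, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\nD}{\|\Delta\|}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\SSS}{\mathrm{SSS}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\SCG}{\mathrm{SCG}}
\newcommand{\reg}{\mathsf r}

\title{Computing sliding circuits in Garside groups \\ in polynomial time per element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gebhardt and Gonz\'alez-Meneses solved the conjugacy problem in Garside groups by computing the set
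of sliding circuits. Their complexity bound involves the size of this set and three further
quantities, which they conjectured to be polynomially bounded: the number $T$ of cyclic slidings
before a repetition, the length $M$ of the circuits, and the number $R$ of transports around a
circuit before a repetition.

We give an algorithm, valid in every Garside group of finite type, whose complexity is theirs with
the term containing $M$ and $R$ deleted. It finds the set of sliding circuits, and a conjugator into
it, in time polynomial in the sizes of the input and of the shortest possible output. We also show
that the conjecture fails for each of $T$, $M$ and $R$, and that $T$ cannot be deleted as well.
\end{abstract}

\section{Introduction}

Two elements $x$ and $y$ of a group $G$ being given, the {\bf Conjugacy Decision Problem} (CDP) asks
whether $y=x^c:=c^{-1}xc$ for some $c\in G$, and the {\bf Conjugacy Search Problem} (CSP) asks for
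such a $c$ when there is one. In a Garside group both are solved by computing a finite subset of the
conjugacy class which depends only on the class. Successive choices have been the super summit
set~\cite{EM,FG}, the ultra summit set~\cite{Gebhardt}, and the set of sliding circuits $\SC(x)$ of
Gebhardt and Gonz\'alez-Meneses~\cite{GG1,GG2}. The last consists of the conjugates of $x$ which are
periodic under a conjugation $\s$ called {\em cyclic sliding}.

Let $G$ be a Garside group of finite type with $\lambda$ atoms and Garside element $\Delta$. Suppose
that at a cost of $O(C)$ one can test whether an atom divides a simple element, on the left or on
the right, and find the quotient if it does. Let $x$ and $y$ be given as products of at most $k$
simple elements or inverses of simple elements. The main result of~\cite{GG2}, Theorem~4.10 there,
is that the CDP and the CSP can be solved in time
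\begin{equation}\label{E:old}
 O\Big(C\lambda k\nD\cdot\big(k+T+|\SC(x)|\,\lambda\,(\nD+RM)\big)\Big).
\end{equation}
Here $T$ bounds the number of cyclic slidings of $x$, and of $y$, up to the first repetition, and
$M$ bounds the lengths of the sliding circuits in $\SC(x)$. The number $R$ bounds how often a simple
element, conjugating an element of $\SC(x)$ to a super summit element, must be transported around
the circuit before a repetition occurs.

The bounds for $T$, $M$ and $R$ in~\cite{GG2} are exponential, and it is conjectured
in~\cite[Remark~4.11]{GG2} that there are bounds polynomial in $k$ and $\nD$. So~(\ref{E:old}) does
not show that the time spent on each element of $\SC(x)$ is polynomial. Later work has dealt with
particular groups~\cite{CW} and with the size of $\SC(x)$~\cite{GM,SW,CGGW}, but we know of no
improvement of~(\ref{E:old}) for general Garside groups. Our main result removes $R$ and $M$, with no
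additional hypothesis.

\begin{theorem}\label{T:main}
In every Garside group of finite type, Algorithm B below computes $\SC(x)$ and the sliding circuits
graph of $x$, and solves the CDP and the CSP for $x$ and $y$, in time
$$
 O\Big(C\lambda k\nD\cdot\big(k+T+|\SC(x)|\,\lambda\,\nD\big)\Big).
$$
\end{theorem}

This bound was known when $x$ has a rigid conjugate, since one can then take $M=1$ and $R=\nD$
\cite[Remark~4.11]{GG2}. For a fixed group it reads $O(k(k+T+|\SC(x)|))$.

One would like to remove $T$ too. We show first that $T$ is governed by a quantity which no
algorithm producing a conjugator can avoid. Writing $\ell$ for the canonical length, put
$$
 t(x)=\min\{i\ge 0\mid \s^i(x)\in\SC(x)\},\qquad d(x)=\min\{\ell(c)\mid x^c\in\SC(x)\}.
$$

\begin{theorem}\label{T:distance}
In every Garside group of finite type one has
$$
 d(x)\;\le\; t(x)\;\le\; k\nD+\lambda\nD^2M\,d(x).
$$
Consequently, $\SC(x)$ and an element conjugating $x$ into it are computed in time
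$$
 O\Big(C\lambda k\nD^2\cdot\big(k+\lambda\nD\,(d(x)+1)\,|\SC(x)|\big)\Big).
$$
\end{theorem}

Merely writing down this output, with elements expressed as products of simple elements and their
inverses, takes $|\SC(x)|+d(x)$ steps. So the running time is polynomial in $C$, $\lambda$, $\nD$,
$k$ and the size of the shortest correct output. The next theorem shows that $T$ and $d(x)$ cannot
be bounded by a polynomial in the other parameters.

\begin{theorem}\label{T:lower}
There are a Garside group $G$ of finite type and $\varepsilon>0$ such that the following hold.
\begin{enumerate}
\item For infinitely many $k$ there is a product $x$ of $k$ simple elements such that $\SC(x)$
consists of exactly $k$ elements, all rigid, and $t(x)=d(x)\ge 2^{\varepsilon k}$.
\item Unless $\mathrm{P}=\mathrm{NP}$, the CDP in $G$ cannot be solved in time polynomial in
$k+|\SC(x)|+|\SC(y)|$.
\item For infinitely many $k$, some product of $k$ simple elements lies on a sliding circuit of
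length at least $2^{\varepsilon k}$.
\end{enumerate}
\end{theorem}

Thus no algorithm achieves the bound of Theorem~\ref{T:main} with $T$ deleted: this is unconditional
for the CSP (with conjugators written as above), and holds for the CDP if $\mathrm P\ne\mathrm{NP}$.
In a fixed group, $T$ and $M$ are at most exponential in $k$ \cite[Remark~4.5]{GG2}, so the growth in
parts 1 and 3 is the largest possible, up to the value of $\varepsilon$. In \S\ref{SS:artin} we see
that the conjecture of~\cite{GG2} fails for $R$ as well, and that for $M$ and $T$ it already fails in
braid groups when the number of strands varies. We make no claim that the polynomial factors in
Theorems~\ref{T:main} and~\ref{T:distance} are optimal.

The factor $M$ is removed by searching for conjugators at only one element of each circuit and
transporting them to the others. For cycling operations this idea is found in Zheng~\cite{Zheng};
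see also~\cite{BGG2}. The new point is the removal of $R$. In~\cite{Gebhardt,Zheng,GG2}, pullbacks and
transports are iterated until they repeat. We instead use a single pullback per atom to define a map
from the set of atoms to itself. The cycles of this map tell us which atoms to start from, and which
powers of pullback and transport to use, so that all iterations are {\em increasing} and therefore
short.

The rest of the introduction fixes notation and states the algorithm. In \S\ref{S:sliding} we
collect the properties of cyclic sliding that we need. Correctness is proved in
\S\ref{S:description}, Theorems~\ref{T:main} and~\ref{T:distance} in \S\ref{S:complexity}, and
Theorem~\ref{T:lower} in \S\ref{S:lower}.

\subsection{Notation for Garside groups}

We follow the conventions of~\cite[\S1.1]{GG2}. A {\bf Garside group of finite type}~\cite{DP} is a
group $G$ with a submonoid $P$ of {\bf positive} elements, $P\cap P^{-1}=\{1\}$, and an element
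$\Delta\in P$, subject to four conditions. The {\bf prefix order}, given by
$a\pre b\Leftrightarrow a^{-1}b\in P$, is a lattice order, with operations $\wedge$ and $\vee$. The
interval $[1,\Delta]$ of {\bf simple} elements is finite and generates $G$. One has
$\Delta^{-1}P\Delta=P$. Finally, for $a\in P$ there is a maximum $\|a\|$ to the number of factors in
a decomposition of $a$ into nontrivial positive elements. The {\bf atoms} are the $a\in P$ with
$\|a\|=1$.

The order $\pre$ is preserved by all left multiplications and by right multiplication by
$\Delta^{\pm1}$. A strictly increasing chain of simple elements has at most $\nD$ steps. We write
$\inf(x)$ for the largest and $\sup(x)$ for the smallest integer with
$\Delta^{\inf(x)}\pre x\pre\Delta^{\sup(x)}$, and $\ell(x)=\sup(x)-\inf(x)$. A pair $a\cdot b$ of
simple elements is {\bf left weighted} if $a^{-1}\Delta\wedge b=1$. Each $x$ has a unique {\bf left
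normal form} $\Delta^{\inf(x)}x_1\cdots x_{\ell(x)}$, in which the $x_i$ are simple, different from
$1$ and $\Delta$, and consecutive pairs are left weighted. Right normal forms are defined
symmetrically. The {\bf super summit set} $\SSS(x)$ consists of the conjugates of $x$ of maximal
infimum and minimal supremum.

\subsection{Cyclic sliding, transport and pullback}

The definitions in this subsection come from~\cite{GG1,GG2}. The {\bf preferred prefix} and the
{\bf cyclic sliding} of $x$ are
$$
 \p(x)=x\Delta^{-\inf(x)}\wedge x^{-1}\Delta^{\sup(x)}\wedge\Delta,\qquad \s(x)=x^{\p(x)},
$$
and $x$ is {\bf rigid} if $\p(x)=1$. If $x$ has left normal form $x_1\cdots x_r$ with $r\ge1$, then
$\p(x)=x_1\wedge x_r^{-1}\Delta$. The {\bf preferred suffix} $\p^\Lsh(x)$ is the greatest common suffix
of $\Delta^{-\inf(x)}x$, $\Delta^{\sup(x)}x^{-1}$ and $\Delta$. The periodic orbits of $\s$ are the
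{\bf sliding circuits}.

For $v\in\SC(x)$ put
$$
 L_v=\{s\in P\mid v^s\in\SSS(x)\},\qquad K_v=\{s\in P\mid v^s\in\SC(x)\},
$$
and let $\mathcal A_v$ be the set of minimal elements of $K_v\setminus\{1\}$. The {\bf sliding circuits
graph} $\SCG(x)$ has vertex set $\SC(x)$, with an {\bf arrow} from $v$ to $v^s$ for each
$s\in\mathcal A_v$.

The {\bf transport} of $s$ at $v$ is $s^{(1)}=\p(v)^{-1}s\,\p(v^s)$; it conjugates $\s(v)$ to $\s(v^s)$.
The {\bf pullback} to $v$ of an element $s\in L_{\s(v)}$ is
$$
 s_{(1)}=\Big(\p(v)\;s\;\p^\Lsh\big(\s(v)^s\big)^{-1}\Big)\vee1 .
$$
Let $N$ be the length of the sliding circuit of $v$. Composing the $N$ transports, respectively the
$N$ pullbacks, along the circuit gives two maps
$$
 \phi,\ \pi\colon L_v\longrightarrow L_v .
$$
For an atom $a$, we denote by $\rho_a$ and $c_a$ the least elements of $L_v$ and of $K_v$,
respectively, which have $a$ as a prefix. The vertex $v$ will always be clear from the context. By
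\cite[Corollary~3.2]{GG2}, one obtains $\rho_a$ by starting from $s=a$ and, as long as
$\ell(v^s)>\ell(v)$, multiplying $s$ on the right by
$1\vee(v^s)^{-1}\Delta^{\inf(v)}\vee v^s\Delta^{-\sup(v)}$.

\subsection{The algorithm}

Algorithms A and B replace Algorithms 2 and 3 of~\cite{GG2}. They use no operations beyond those
needed there.

\bigskip\noindent
\begin{minipage}{\textwidth}
\fbox{{\sc Algorithm A:} {\bf Finding the arrows at one vertex}}

\medskip
\begin{tabular}{ll}
{\bf Input:} & $v\in\SC(x)$.\\
{\bf Output:} & The set $\mathcal A_v$.
\end{tabular}
\begin{enumerate}
\item Compute the sliding circuit of $v$.
\item For every atom $a$, compute $\rho_a$ and choose an atom $f(a)\pre\pi(\rho_a)$. Let $Z$ be the
union of the cycles of the map $f$.
\item For every cycle of $f$, let $p$ be its length, choose one atom $a$ on it, and do:
 \begin{enumerate}
 \item Set $s=\rho_a$.
 \item Replace $s$ by $\pi^p(s)$ until it no longer changes.
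 \item Replace $s$ by $\phi^p(s)$ until it no longer changes.
 \item For $j=0,\dots,p-1$, record $\phi^j(s)$ as the value of $c_b$, where $b=f^{p-j}(a)$.
 \end{enumerate}
\item Return the minimal elements of $\{c_a\mid a\in Z\}$, without repetitions, using that
$c_b\pre c_a$ if and only if $b\pre c_a$.
\end{enumerate}
\end{minipage}

\bigskip\noindent
\begin{minipage}{\textwidth}
\fbox{{\sc Algorithm B:} {\bf Computing $\SCG(x)$ and solving the CDP and the CSP}}

\medskip
\begin{tabular}{ll}
{\bf Input:} & $x,y\in G$.\\
{\bf Output:} & $\SCG(x)$, and an element conjugating $x$ to $y$ if there is one.
\end{tabular}
\begin{enumerate}
\item By iterated cyclic sliding \cite[Algorithm~1]{GG2}, find $\widetilde x=x^{g_1}\in\SC(x)$ and
$\widetilde y=y^{g_2}\in\SC(y)$.
\item Set $\mathcal V=\{\widetilde x\}$. Elements are unmarked when they enter $\mathcal V$.
\item While $\mathcal V$ contains an unmarked element $v$, do:
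 \begin{enumerate}
 \item Compute $\mathcal A=\mathcal A_v$ by Algorithm A. Let $N$ be the length of the circuit of $v$.
 \item For $u=v,\s(v),\dots,\s^{N-1}(v)$, in this order, do:
  \begin{enumerate}
  \item Mark $u$, and record $\mathcal A$ as its set of arrows.
  \item For each $s\in\mathcal A\cup\{\p(u)\}$ with $u^s\notin\mathcal V$, add $u^s$ to $\mathcal V$ and
  store $(u,s)$ with it.
  \item Replace each element of $\mathcal A$ by its transport at $u$.
  \end{enumerate}
 \end{enumerate}
\item If $\widetilde y\notin\mathcal V$, report that there is no conjugator. Otherwise follow the stored
pairs back from $\widetilde y$ to obtain $c$ with $\widetilde x^{\,c}=\widetilde y$, and return
$g_1c\,g_2^{-1}$.
\end{enumerate}
\end{minipage}

\section{Properties of cyclic sliding}\label{S:sliding}

\subsection*{Convexity}

Given $x\in G$, put $X=\{g\in G\mid x^g\in\SSS(x)\}$ and $Y=\{g\in G\mid x^g\in\SC(x)\}$.

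\begin{proposition}[\cite{GG1}; for 1--3 see also {\cite[\S2]{GG2}}]\label{P:known}
The following hold.
\begin{enumerate}
\item The map $\s$ preserves $\SSS(x)$, and $\s^m(x)\in\SSS(x)$ for $m\ge\ell(x)\nD$. Moreover,
$\SC(x)\subseteq\SSS(x)$.
\item The sets $X$ and $Y$ are closed under $\wedge$, under left multiplication by $x^{\pm1}$, and
under right multiplication by $\Delta^{\pm1}$.
\item For $v\in\SC(x)$, the set $\mathcal A_v$ consists of at most $\lambda$ simple elements.
\item If $x$ has a rigid conjugate, then $\SC(x)$ is the set of its rigid conjugates.
\end{enumerate}
\end{proposition}

In particular $\rho_a$ and $c_a$ exist, and $a\pre\rho_a\pre c_a\pre\Delta$.

It is convenient to let cyclic sliding act on conjugators. Put $F(g)=g\,\p(x^g)$, so that
$x^{F(g)}=\s(x^g)$ and $F(gs)=F(g)\,s^{(1)}$, the transport being taken at $x^g$. If $p=\inf(x^g)$ and
$q=\sup(x^g)$, then $F(g)$ equals
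$$
 F_{p,q}(g):=xg\Delta^{-p}\wedge x^{-1}g\Delta^{q}\wedge g\Delta .
$$

\begin{lemma}\label{L:F}
For all $p,q\in\ZZ$, the map $F_{p,q}$ preserves $\pre$, commutes with right multiplication by $\Delta$,
and maps $Y$ into $Y$. The same holds for $F\colon X\to X$. Moreover, $F$ is injective on $Y$.
\end{lemma}

\begin{proof}
The first claim follows from the formula and Proposition~\ref{P:known}\,(2). The second holds because
$\inf(x^g)$ and $\sup(x^g)$ are constant on $X$. Let $g,g'\in Y$ with $F(g)=F(g')$. As $\s$ permutes
$\SC(x)$, we get $x^g=x^{g'}$. Hence $\p(x^g)=\p(x^{g'})$, and so $g=g'$.
\end{proof}

\subsection*{Transport around a circuit}

Let $v\in\SC(x)$. By Lemma~\ref{L:F}, transport is an order preserving map $L_v\to L_{\s(v)}$ which
fixes $1$ and $\Delta$. By \cite[Definition~3.10 and Proposition~3.15]{GG2}, the pullback of
$s\in L_{\s(v)}$ is the least $u\in L_v$ with $s\pre u^{(1)}$. Hence pullback preserves the order too,
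and $s_{(1)}\pre u$ is equivalent to $s\pre u^{(1)}$ (compare~\cite{Zheng} for cycling operations).
Composing these equivalences, we obtain
\begin{equation}\label{E:adj}
 \pi^m(s)\pre u\iff s\pre\phi^m(u)\qquad\text{for all $s,u\in L_v$ and $m\ge0$.}
\end{equation}
The case $u=\Delta$ shows that $\pi$, like $\phi$, sends simple elements to simple elements. The case
$u=1$ shows that $\pi(s)\neq1$ if $s\ne1$.

\begin{lemma}[{\cite[Lemma~2.5]{GG2}}]\label{L:periodic}
The set $K_v$ is the set of periodic points of $\phi\colon L_v\to L_v$.
\end{lemma}

\begin{corollary}\label{C:arrows}
The map $\phi$ restricts to an order automorphism of $K_v$. Transport at $v$ is an order isomorphism
$K_v\to K_{\s(v)}$, so it maps $\mathcal A_v$ bijectively onto $\mathcal A_{\s(v)}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:periodic}, $\phi$ permutes $K_v$, and on any two given elements its inverse agrees with
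a positive power of $\phi$. This proves the first claim. Transport maps $K_v$ into $K_{\s(v)}$. It is
the first of the order preserving maps composing $\phi$ at $v$, so it reflects the order. It is the
last of those composing $\phi$ at $\s(v)$, so it is onto.
\end{proof}

\section{Correctness of the algorithm}\label{S:description}

\subsection{Algorithm B}

Assume for the moment that Algorithm A is correct. By Corollary~\ref{C:arrows}, the set recorded in
step~3\,(b)\,i is $\mathcal A_u$. Hence $\mathcal V\subseteq\SC(x)$ throughout. Each pass through step~3
marks one whole sliding circuit, so no circuit is treated twice and the loop ends. At that point
$\mathcal V$ contains the endpoint of every arrow starting in $\mathcal V$. Since some power of $\Delta$ is
central, every element of $\SC(x)$ is the conjugate of $\widetilde x$ by a positive element, which by
induction on the norm is a product of consecutive arrows. Thus $\mathcal V=\SC(x)$. As $x$ and $y$ are
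conjugate exactly when $\widetilde y\in\SC(x)$, step~4 gives the right answer.

\subsection{Algorithm A}

Fix $v\in\SC(x)$. Since $\pi(\rho_a)\ne1$, the atom $f(a)$ in step~2 exists. As $\pi(\rho_a)\in L_v$, we
have $\rho_{f(a)}\pre\pi(\rho_a)$, and by induction
\begin{equation}\label{E:f}
 \rho_{f^j(a)}\pre\pi^j(\rho_a)\qquad\text{for every atom $a$ and all $j\ge0$.}
\end{equation}
For an atom on a cycle of $f$, this makes both iterations in step~3 increasing.

\begin{proposition}\label{P:climb}
Let $a$ lie on a cycle of $f$ of length $p$. Each of the steps 3\,(b) and 3\,(c) stops after at most
$\nD$ evaluations of its map, and the final value of $s$ is $c_a$. Moreover,
$$
 \phi^p(c_a)=c_a\qquad\text{and}\qquad c_a=\phi^m(\pi^m(\rho_a))\quad\text{for }m=p(\nD-1).
$$
\end{proposition}

\begin{proof}
By~(\ref{E:f}) we have $\rho_a\pre\pi^p(\rho_a)$, so the sequence $\pi^{ip}(\rho_a)$, $i\ge0$, is
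increasing. Its terms are nontrivial simple elements, and it is constant once two consecutive terms
agree. Therefore it reaches its limit $u$ by the index $i=\nD-1$. Now $\pi^p(u)=u$ gives
$u\pre\phi^p(u)$ by~(\ref{E:adj}). For the same reasons, the sequence $\phi^{ip}(u)$ increases and
reaches its limit $w$ by the index $\nD-1$. It remains to show that $w=c_a$.

We have $a\pre w$ and $\phi^p(w)=w$. So $w\in K_v$ by Lemma~\ref{L:periodic}, and $c_a\pre w$.
Conversely, by the same lemma there is a multiple $n\ge m$ of $p$ with $\phi^n(c_a)=c_a$. From
$\rho_a\pre\phi^n(c_a)$ and~(\ref{E:adj}) we get $u=\pi^n(\rho_a)\pre c_a$, whence
$w=\phi^n(u)\pre\phi^n(c_a)=c_a$.
\end{proof}

Next we show that nothing is lost by ignoring the other atoms, whichever choices were made in
step~2.

\begin{proposition}\label{P:cycles}
One has $\phi(c_{f(a)})=c_a$ for all $a\in Z$. Every element of $\mathcal A_v$ equals $c_a$ for some
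$a\in Z$.
\end{proposition}

\begin{proof}
Let $b$ be any atom, and write $c_b=\phi(c')$ with $c'\in K_v$, using Corollary~\ref{C:arrows}. Since
$\rho_b\pre\phi(c')$, we obtain $f(b)\pre\pi(\rho_b)\pre c'$ from~(\ref{E:adj}). Hence $c_{f(b)}\pre c'$,
and so
\begin{equation}\label{E:c}
 \phi(c_{f(b)})\pre c_b .
\end{equation}
If $a$ lies on a cycle of length $p$, then Proposition~\ref{P:climb} and~(\ref{E:c}) give
$$
 c_a=\phi^p(c_{f^p(a)})\pre\phi^{p-1}(c_{f^{p-1}(a)})\pre\dots\pre\phi(c_{f(a)})\pre c_a .
$$
This proves the first claim. In particular, $\phi$ preserves the set $\{c_a\mid a\in Z\}$.

Now let $c\in\mathcal A_v$. Choose an atom $b\pre c$ and an integer $j\ge0$ with $a=f^j(b)\in Z$.
By~(\ref{E:c}), $\phi^j(c_a)\pre c_b\pre c$. The element $\phi^j(c_a)$ is of the form $c_{a'}$ with
$a'\in Z$, so it lies in $K_v\setminus\{1\}$. By minimality it equals $c$.
\end{proof}

By these two propositions, step~3 computes $c_a$ correctly for all $a\in Z$, and
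$\mathcal A_v\subseteq\{c_a\mid a\in Z\}\subseteq K_v\setminus\{1\}$. The minimal elements of the middle
set are therefore exactly the arrows. The test used in step~4 is the definition of $c_b$. Hence
Algorithm A is correct.

\section{Complexity of the algorithms}\label{S:complexity}

\subsection{The cost of the basic operations}

Put $W=C\lambda k\nD$. All iterated slidings of $x$ and $y$, and all elements of $\SC(x)$, have
canonical length at most $k$ and infimum between $-k$ and $k$. We store elements of $\SC(x)$ with
both normal forms. The following costs are established in \cite[Theorem~4.3, Proposition~4.8 and the
proof of Proposition~4.9]{GG2}.
\begin{itemize}
\item Step~1 of Algorithm B, including the normal forms of $\widetilde x$ and $\widetilde y$, costs
$O(W(k+T))$.
\item For $v\in\SC(x)$ and $s$ simple, each of the following costs $O(W)$: computing $\p(v)$ or the
normal forms of $v^s$; one transport or one pullback of $s$ along a known circuit; comparing two
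simple elements or two elements of $\SC(x)$.
\item Computing one element $\rho_a$ costs $O(W\nD)$.
\end{itemize}
Sets of elements are kept in hash tables in~\cite{GG2}. Worst case bounds can be had without
hashing. Spell a simple element by repeatedly removing the first atom which is a prefix of it. At a
cost of $O(W)$, this turns a left normal form into a canonical word of length $O(k\nD)$ in
$O(\lambda)$ symbols. Looking up or inserting such a word in a prefix tree costs $O(W)$.

\subsection{Complexity of Algorithms A and B}

\begin{proposition}\label{P:costA}
If the sliding circuit of $v$ has length $N$, then Algorithm A costs $O(WN\lambda\nD)$.
\end{proposition}

\begin{proof}
Step~1 costs $O(WN)$, and so does each later evaluation of $\phi$ or $\pi$, as all arguments are
simple. Step~2 costs $O(W\lambda(\nD+N))$. By Proposition~\ref{P:climb}, a cycle of length $p$ requires
at most $2p\nD+p$ evaluations of $\phi$ or $\pi$ in step~3. The cycles of $f$ are disjoint, so their
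lengths add up to at most $\lambda$, and step~3 costs $O(WN\lambda\nD)$. Step~4 consists of at most
$\lambda^2$ tests of divisibility by an atom, and $C\lambda^2\le W\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Correctness was shown in \S\ref{S:description}. For a circuit of length $N$, step~3\,(a) of
Algorithm B costs $O(WN\lambda\nD)$ by Proposition~\ref{P:costA}, and step~3\,(b) costs $O(WN\lambda)$ by
Proposition~\ref{P:known}\,(3). Each circuit is treated once, and the lengths of the circuits add up
to $|\SC(x)|$. Unmarked elements are found by running once through $\mathcal V$ in order of insertion.
Thus step~3 costs $O(W|\SC(x)|\lambda\nD)$. Steps~1 and~2 cost $O(W(k+T))$. Step~4 is one lookup and a
concatenation of $O(T+|\SC(x)|)$ factors.
\end{proof}

\subsection{The number of cyclic slidings}

The map $f$ also controls how fast an element near $\SC(x)$ slides into it.

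\begin{lemma}\label{L:prefix}
Let $v\in\SC(x)$, $s\in L_v$ and $n=\lambda\nD$. If $\phi^n(s)\ne1$, then $\phi^n(s)$ has a prefix in
$K_v\setminus\{1\}$.
\end{lemma}

\begin{proof}
Choose an atom $b\pre\phi^n(s)$; then $\rho_b\pre\phi^n(s)$. Let $e\ge0$ be minimal with
$a=f^e(b)\in Z$, let $p$ be the length of the cycle of $a$, and let $m=p(\nD-1)$. As $e+p\le\lambda$, we
have $e+m\le n$. By~(\ref{E:f}) and~(\ref{E:adj}),
$$
 \pi^m(\rho_a)\pre\pi^{m+e}(\rho_b)\pre\phi^{n-m-e}(s).
$$
Applying $\phi^{m+e}$ and using Proposition~\ref{P:climb}, we get $\phi^e(c_a)\pre\phi^n(s)$. The left
hand side lies in $K_v\setminus\{1\}$ by Corollary~\ref{C:arrows}.
\end{proof}

\begin{lemma}\label{L:near}
Let $g\in Y$ and $g'\in X$ with $g\pre g'\pre g\Delta$. Then $F^n(g')\in Y$ for $n=\lambda\nD^2M$.
\end{lemma}

\begin{proof}
Suppose not, so that $F^i(g')\notin Y$ for all $i\le n$. For $j=0,\dots,\nD$ we construct an integer
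$n_j\le j\lambda\nD M$ and a chain
$$
 F^{n_j}(g)=g_0\prec g_1\prec\dots\prec g_j\pre F^{n_j}(g'),\qquad g_0,\dots,g_j\in Y .
$$
Take $n_0=0$. Given the chain for some $j<\nD$, let $v=x^{g_j}$, let $N\le M$ be the length of its
circuit, and let $s=g_j^{-1}F^{n_j}(g')\in L_v$. Put $e=\lambda\nD N$ and $n_{j+1}=n_j+e$. Then
$$
 F^{n_{j+1}}(g')=F^e(g_j)\;\phi^{\lambda\nD}(s),\qquad x^{F^e(g_j)}=v .
$$
As $F^{n_{j+1}}(g')\notin Y$, the factor $\phi^{\lambda\nD}(s)$ is nontrivial. By Lemma~\ref{L:prefix} it
has a prefix $c\in K_v\setminus\{1\}$. Apply $F^e$ to $g_0\prec\dots\prec g_j$, which keeps the
inequalities strict by Lemma~\ref{L:F}, and append $F^e(g_j)\,c$. This is the chain for $j+1$.

For $j=\nD$ we also have $g_j\prec F^{n_j}(g')\pre g_0\Delta$. So there is a strictly increasing chain with
$\nD+1$ steps in $[g_0,g_0\Delta]$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:distance}]
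A product of $t(x)$ preferred prefixes conjugates $x$ into $\SC(x)$, so $d(x)\le t(x)$. For the other
inequality, note that $\ell(c)=\ell(c^{-1})$ and $Y\Delta=Y$. Hence, for $u\in G$,
\begin{equation}\label{E:d}
 d(x^u)\le d\iff g\pre u\pre g\Delta^d\ \text{ for some }g\in Y.
\end{equation}
Let $d=d(x)$, and choose $g\in Y$ with $g\pre1\pre g\Delta^d$. Applying $F_{p,q}$ with $p=\inf(x)$ and
$q=\sup(x)$ gives $F_{p,q}(g)\pre\p(x)\pre F_{p,q}(g)\Delta^d$. Thus $d(\s(x))\le d(x)$ for every $x$. By
Proposition~\ref{P:known}\,(1), it now suffices to show that if $x\in\SSS(x)$ and $d\ge1$, then
$d(\s^n(x))\le d-1$ for $n=\lambda\nD^2M$.

In this case $1\in X$, so $g'=1\wedge g\Delta$ lies in $X$. It satisfies $g\pre g'\pre g\Delta$ and
$g'\pre1\pre\Delta^{d-1}\wedge g\Delta^d=g'\Delta^{d-1}$. Hence $F^n(g')\in Y$ by Lemma~\ref{L:near}, and
$F^n(g')\pre F^n(1)\pre F^n(g')\Delta^{d-1}$ by Lemma~\ref{L:F}. By~(\ref{E:d}) this is the required
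inequality.

The time bound follows from Theorem~\ref{T:main} with $y=x$, as one can take $M=|\SC(x)|$ and
$T=t(x)+M$.
\end{proof}

\section{Lower bounds}\label{S:lower}

\subsection{Two examples in Artin groups}\label{SS:artin}

The first example rests on the way in which cyclic sliding acts on the components of a reducible
braid. This was described by Gonz\'alez-Meneses~\cite{GM}, who used it to construct large sets of
sliding circuits.

\begin{example}
Let $k\ge3$, and give $B_{3k-4}$ its classical structure. Divide the strands into consecutive blocks:
one of two strands, with generator $\sigma$, and for $j=2,\dots,k-1$ one of three strands, with
generators $\alpha_j,\beta_j$. The braid
$y_j=(\alpha_j\beta_j)(\beta_j\alpha_j)\,\alpha_j\cdots\alpha_j$, with $j$ factors in all, is in left normal
form and rigid, and its $j$ cyclic permutations are distinct. Let $x=\sigma^ky_2\cdots y_{k-1}$. The
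$i$-th factor of $x$ is the product of $\sigma$ and the $i$-th factors of the $y_j$ with $j\ge i$. In
particular the last factor is $\sigma$, and $\p(x)$ is the product of the first factors of the $y_j$.
So $\s$ permutes the factors of every $y_j$ cyclically by one step, and the same argument applies to
the result. The circuit of $x$ has length $\operatorname{lcm}(2,\dots,k-1)=e^{(1+o(1))k}$. This is a
lower bound for $M$ and $T$, while $\nD=O(k^2)$.
\end{example}

\begin{example}
Let $G=B_2\times B_2\times B_3\times B_4\times\dots\times B_n$, with the product of the dual Garside
structures~\cite{BKL}. Then $\Delta=(\sigma_1,\sigma_1,\delta_3,\dots,\delta_n)$, $\nD\le n^2$ and
$\lambda\le n^3$. The element $x=(\sigma_1^{-1},\sigma_1,1,\dots,1)$ is central, so we can take $k=2$ and
$T=M=|\SC(x)|=1$. Transport at $x$ is conjugation by $\p(x)=(1,1,\delta_3,\dots,\delta_n)$. For $m\ge3$,
the orbit of $\sigma_1\in B_m$ under conjugation by $\delta_m$ has $m$ elements. The simple element
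$(1,1,\sigma_1,\dots,\sigma_1)$ therefore forces $R\ge\operatorname{lcm}(3,\dots,n)=e^{(1+o(1))n}$. Here
the bound~(\ref{E:old}) is exponential in $n$, and that of Theorem~\ref{T:main} is polynomial.
\end{example}

\subsection{Programs acting on binary sequences}

The group in Theorem~\ref{T:lower} will be one in which cyclic sliding runs a program until its
output becomes nonzero. We begin with the programs.

Consider sequences $u\colon\NN=\{0,1,\dots\}\to\FF$, with pointwise sum and product. Put
$(\Sigma u)(i)=\sum_{j<i}u(j)\in\FF$, and let $\#u(i)\in\NN$ be the number of $j<i$ with $u(j)=1$. A
{\bf program} acts on registers $\reg_1,\dots,\reg_\nu$, each holding a sequence. It is a finite list of
{\bf instructions} of the forms
$$
 \reg_a\leftarrow\reg_a+1,\qquad \reg_a\leftarrow\reg_a+\reg_b\reg_c,\qquad
 \reg_a\leftarrow\reg_a+\Sigma\reg_b\qquad(b,c\ne a),
$$
where $b=c$ is allowed. It {\bf computes} $\theta$ if it transforms $(0,\dots,0)$ into
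$(\theta,0,\dots,0)$. Instructions are involutions, so a program is undone by running it backwards.
Hence, to compute $\theta$, it is enough to produce it in some register without using $\reg_1$: one
then adds it to $\reg_1$ and undoes the rest, as in Bennett~\cite{Bennett}. All programs below use a
bounded number of registers, and we fix $\nu$ once and for all to be large enough for them.

Given a sequence $g$, define $u_{-1}=0$, $u_0=g$ and
\begin{equation}\label{E:counter}
 b_j=\Sigma u_j,\qquad u_{j+1}=u_{j-1}+u_jb_j\qquad(j\ge0).
\end{equation}
We write $u_j[g]$ and $b_j[g]$ to show the dependence on $g$. One step of this recursion takes three
instructions: put $b_j$ in an empty register, add $u_jb_j$ to the register holding $u_{j-1}$, and erase
$b_j$. So three registers suffice for any number of steps. The sequences $b_j$ form a counter:

\begin{lemma}\label{L:counter}
For each $n\ge1$ there is a bijection $\beta_n\colon\ZZ/2^n\ZZ\to\FF^n$ with $\beta_n(0)=0$ such that
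$\big(b_0[g](i),\dots,b_{n-1}[g](i)\big)=\beta_n(\#g(i))$ for all $g$ and $i$.
\end{lemma}

\begin{proof}
Induction on $j$ gives $u_j[g](i)=g(i)\,u_j[1](\#g(i))$ and $b_j[g](i)=b_j[1](\#g(i))$, so we may assume
$g=1$. We claim that $u_j$ is $2^j$-periodic, with sum $1$ over $2^j$ consecutive terms. This is clear
for $j=0$. If it holds up to $j$, then $b_j(i+2^j)=b_j(i)+1$, and hence
$u_{j+1}(i+2^j)=u_{j+1}(i)+u_j(i)$, which gives the claim for $j+1$. It follows that
$(b_0,\dots,b_{n-1})$ is $2^n$-periodic, and that $b_j(i)\ne b_j(i')$ whenever $i-i'$ is an odd multiple
of $2^j$. So the induced map on $\ZZ/2^n\ZZ$ is injective, and thus bijective.
\end{proof}

\begin{lemma}[Ben-Or and Cleve~\cite{BC}]\label{L:BC}
Let $\theta$ be given by a formula of depth $\delta$ in the binary operations $+$ and $\cdot$. Suppose
that each leaf is a sequence which can be produced by at most $m\ge1$ instructions, within a common
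set of registers. Then $\theta$ can be produced by $O(4^\delta m)$ instructions, with three more
registers.
\end{lemma}

\begin{proof}
Let $\reg_a,\reg_b,\reg_c$ be the three new registers, in any order. We show by induction how to add
$\theta\reg_b$ to $\reg_a$ and change nothing else, whatever these three registers contain. A leaf is
produced, used and erased. For a sum, treat the two terms in turn. For a product $\theta'\theta''$, add
$\theta'\reg_b$ to $\reg_c$, add $\theta''\reg_c$ to $\reg_a$, and repeat these two operations once. To
produce $\theta$, start with $\reg_b=1$ and $\reg_a=0$.
\end{proof}

\begin{proposition}\label{P:rare}
For $n=2^l$, $l\ge1$, there is a program of length $O(n)$ computing the indicator sequence of
$\{i\mid i\equiv n \pmod{2^{n+1}n}\}$.
\end{proposition}

\begin{proof}
Let $m_{-1}=0$, $m_0=1$ and $m_{j+1}=m_{j-1}+\Sigma m_j$; each step is one instruction on two registers.
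As $\Sigma$ sends $i\mapsto\binom ij$ to $i\mapsto\binom i{j+1}$, the sequence $m_j$ is $\binom ij$ plus a
combination of the $\binom i{j'}$ with $j'<j$. If $q$ is a power of $2$, the sequences $\binom ij\bmod2$
with $j<q$ are linearly independent, and they are $q$-periodic by Lucas' theorem. So
$m_0,\dots,m_{q-1}$ is a basis of the $q$-periodic sequences. In particular, every $2n$-periodic
sequence can be produced by $O(n)$ instructions. Produce the indicators $e$, $\chi$ and $\mu$ of the
sets of residues $\{2n-1\}$, $\{0,\dots,n-1\}$ and $\{n\}$ modulo $2n$.

Running the recursion for the $m_j$ alongside~(\ref{E:counter}), we produce
$$
 g=\sum_{j=0}^{n-1}b_j[e]\,m_j
$$
with $O(n)$ instructions. On the block $2nq\le i<2n(q+1)$, where now $q\in\NN$ is arbitrary, one has
$\#e(i)=q$. By Lemma~\ref{L:counter}, $g$ agrees on this block with an $n$-periodic sequence, which is
zero exactly when $2^n$ divides $q$. Thus $g$ takes the value $1$ the same number $\gamma_q\in[0,n]$ of
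times on each half of the block, and $\gamma_q=0$ if and only if $2^n\mid q$.

Produce $g'=\chi g$ and $g''=g+g'$. At $i=2nq+n$ we have $\#g'(i)-\#g''(i)=\gamma_q$, which vanishes if
and only if it is divisible by $2n=2^{l+1}$. By Lemma~\ref{L:counter}, the required indicator is
therefore
$$
 \mu\cdot\prod_{j=0}^{l}\big(1+b_j[g']+b_j[g'']\big).
$$
This is a formula of depth $\log_2l+O(1)$ whose leaves cost $O(l)$ instructions each. By
Lemma~\ref{L:BC} it is produced by $O(l^3)=O(n)$ further instructions.
\end{proof}

\subsection{A Garside group which runs programs}

Let $\mathcal Q=\FF^\nu$, and denote its zero vector by $\omega$. Let $\mathcal P$ be the finite set of pairs
$(I,\eta)$, where $I$ is an instruction and $\eta\in\FF$ is a {\bf memory bit}. For $p=(I,\eta)\in\mathcal P$
and $z\in\mathcal Q$, let $z'$ be obtained by adding $1$, $z_bz_c$ or $\eta$ to the coordinate $z_a$,
according to the form of $I$. Put $p'=p$ in the first two cases and $p'=(I,\eta+z_b)$ in the third.
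Regarding $\mathcal P$ and $\mathcal Q$ as sets of letters, define
$$
 \Gamma=\langle\,\mathcal P\sqcup\mathcal Q\mid pz=z'p'\ \text{ for }p\in\mathcal P,\ z\in\mathcal Q\,\rangle .
$$
This is the usual passage from an automaton to a square complex~\cite{GlM}. Since $z$ and $z'$ agree
outside the coordinate $a$, each of the pairs $(p,z)$, $(p,z')$, $(p',z)$ and $(p',z')$ runs exactly once
through $\mathcal P\times\mathcal Q$. So the link of the vertex of the presentation complex is the complete
bipartite graph on $\mathcal P^{\pm1}$ and $\mathcal Q^{\pm1}$. The universal cover of such a complex is a
product $\mathcal T_1\times\mathcal T_2$ of two trees, whose edges correspond to $\mathcal P$ and $\mathcal Q$
respectively~\cite{BM,Wise}. The group $\Gamma$ acts on each factor, and simply transitively on the
vertices of the product. Let $|\gamma|_i$ be the distance by which $\gamma$ moves the base vertex of
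$\mathcal T_i$.

We first turn $\Gamma$ into a Garside group, in the manner of the construction for Euclidean buildings
in~\cite{HH1}. Let
$$
 G_0=\{(\gamma,n_1,n_2)\in\Gamma\times\ZZ^2\mid n_i\equiv|\gamma|_i \!\!\pmod 2\ \text{ for }i=1,2\}.
$$
Call $(\gamma,n_1,n_2)$ positive if $|\gamma|_i\le n_i$ for $i=1,2$, and let $\Delta_0=(1,2,2)$. We identify
$p\in\mathcal P$ with $(p,1,0)$ and $z\in\mathcal Q$ with $(z,0,1)$, so the relations $pz=z'p'$ hold in $G_0$.

\begin{lemma}\label{L:G0}
This is a Garside structure of finite type on $G_0$, and the letters are atoms. A product of letters
is simple if and only if it involves at most one letter from $\mathcal P$ and at most one from $\mathcal Q$.
The positive prefixes of $pz=z'p'$ are $1$, $p$, $z'$ and $pz$.
\end{lemma}

\begin{proof}
Let $\Lambda_i$ be the set of pairs $(v,n)$, where $v$ is a vertex of $\mathcal T_i$ and $n\in\ZZ$ has the
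parity of the distance from $v$ to the base vertex. Order it by $(v,n)\le(v',n')$ if
$\operatorname{dist}(v,v')\le n'-n$. The orbit map identifies $(G_0,\pre)$ with $\Lambda_1\times\Lambda_2$. If
$(v,n)$ and $(v',n')$ are incomparable, then by parity there is a vertex $w$ of the segment $[v,v']$
with $n+\operatorname{dist}(v,w)=n'+\operatorname{dist}(v',w)=:m$. For every vertex $u$, the vertex $w$ lies
on $[v,u]$ or on $[v',u]$, so $(w,m)$ is the join. Meets exist by the symmetry $n\mapsto-n$.

The element $\Delta_0$ is central, and $[1,\Delta_0]$ is finite as the trees are locally finite. The
simple elements $(p^{\pm1},1,0)$ and $(z^{\pm1},0,1)$ generate $G_0$. The homomorphism $n_1+n_2$ is at
least $1$ on nontrivial positive elements, so norms are finite and letters are atoms.

A product of $n_1$ letters of $\mathcal P$ and $n_2$ letters of $\mathcal Q$ has $|\gamma|_i=n_i$, because the
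exponent sums in $\mathcal P$ and in $\mathcal Q$ are well defined on $\Gamma$. It is simple exactly when
$n_i\le2-n_i$ for $i=1,2$. Finally, $[1,pz]$ is a product of two chains with two elements each.
\end{proof}

We now adjoin a letter $\xi$ which commutes with $\omega$ and with no other letter. Shepherd~\cite{Shepherd}
used an HNN extension of this kind, of a lattice in a product of trees, for a different purpose. To
obtain a Garside group we use the following result.

\begin{theorem}[Haettel and Huang {\cite[Theorem~A and its proof in \S3]{HH2}}]\label{T:HH}
Let $U$ be a finite set with a partial product which has an identity, is cancellative on both sides,
and satisfies $uv=1\Rightarrow u=v=1$. Assume that $(uv)w$ is defined if and only if $u(vw)$ is, and that
they are then equal. Suppose also that:
\begin{enumerate}
\item $U$ is a meet semilattice for both the prefix and the suffix order.
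\item If $\alpha u$ and $\alpha v$ are defined and $u,v$ have a join $w$ for the prefix order, then $\alpha w$
is defined; and symmetrically for the suffix order.
\item If $\alpha u$, $\alpha v$, $\beta u$, $\beta v$ are defined, then $\alpha,\beta$ have a join for the suffix
order or $u,v$ have a join for the prefix order.
\end{enumerate}
Let $G_U$ be the group generated by $U$ with the defined products as relations. Then
$G_U\times\langle\Delta\rangle$ is a Garside group of finite type, whose simple elements are the pairwise
distinct elements $u$ and $u^{-1}\Delta$ for $u\in U$. The positive prefixes of $v\in U$ are its prefixes in
$U$. Those of $v^{-1}\Delta$ are the $u\in U$ for which $vu$ is defined, and the $u^{-1}\Delta$ for which $u$
is a suffix of $v$ in $U$.
\end{theorem}

Let $U_0=[1,\Delta_0]$, a product being defined when it is simple in $G_0$. Let
$U=U_0\sqcup\{\xi,\xi\omega\}$, where the only new products, apart from those with $1$, are
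$\xi\cdot\omega=\omega\cdot\xi=\xi\omega$.

We check the hypotheses; the verifications for prefixes and suffixes are the same. As $\omega$ is an
atom, a defined product of three nontrivial elements lies in $U_0$, which gives associativity. The
other preliminary conditions are immediate. The set $U$ is the union of the two lattices $U_0$ and
$\{1,\omega,\xi,\xi\omega\}$. Both are closed under taking prefixes, and they meet in the chain $\{1,\omega\}$.
This gives~1. In~2 and~3 we may assume $u$ and $v$ incomparable. Then $\alpha$ and $\beta$ lie in $U_0$,
since $\xi$ and $\xi\omega$ can only be multiplied by elements of $\{1,\omega\}$. This gives~3. It also
gives~2 when $u,v\in U_0$, for then $\alpha w=\alpha u\vee\alpha v\pre\Delta_0$. In the remaining case of~2 we may
assume $\alpha\ne1$ and $u\notin U_0$, so $u=\xi$ and $\alpha=\omega$. The existence of $w$ then forces
$v=\omega$; but $\omega\cdot\omega$ is not defined, so this case does not occur.

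From now on $G=G_U\times\langle\Delta\rangle$. For $u,v\in U$, the pair $u\cdot v$ is left weighted exactly
when $us$ is undefined for every nontrivial prefix $s$ of $v$. The positive prefixes of $\xi^{-1}\Delta$
are
\begin{equation}\label{E:prefixes}
 1,\qquad\omega,\qquad(\xi\omega)^{-1}\Delta,\qquad\xi^{-1}\Delta .
\end{equation}

\begin{proposition}\label{P:run}
Let $w=p_1\cdots p_{k-1}$ be a word in $\mathcal P$, with $k\ge3$, and let $x=w\,\xi\,\omega\in G$. Using the
relations of $\Gamma$, write $w\omega=zw'$ with $z\in\mathcal Q$ and $w'=p'_1\cdots p'_{k-1}$. Then $x$ has left
normal form
$$
 (zp'_1)\cdot p'_2\cdots p'_{k-1}\cdot\xi .
$$
\begin{enumerate}
\item If $z=\omega$, then $\p(x)=\omega$ and $\s(x)=w'\xi\,\omega$.
\item If $z\ne\omega$, then $x$ is rigid, and $\SC(x)$ consists of the $k$ distinct cyclic permutations of
this normal form.
\end{enumerate}
\end{proposition}

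\begin{proof}
We have $x=w\omega\xi=zw'\xi$, and the displayed decomposition is left weighted by Lemma~\ref{L:G0} and the
definition of $U$. By that lemma and~(\ref{E:prefixes}), $\p(x)=zp'_1\wedge\xi^{-1}\Delta$ is $\omega$ if
$z=\omega$, and is $1$ otherwise. This proves~1 and the rigidity in~2.

Let $z\ne\omega$. The argument for the remaining claim follows the description of minimal conjugators
in~\cite{BGG2}. By Proposition~\ref{P:known}, $Y$ is the set of $g$ for which $x^g$ is rigid, and all
these conjugates have infimum $0$ and $k$ factors. For $g\in Y$ put
$\kappa(g)=xg\wedge g\Delta=g\,(x^g\wedge\Delta)$. Then $x^{\kappa(g)}$ is obtained by moving the first factor
of $x^g$ to the end, and it is again rigid. Hence $\kappa(Y)\subseteq Y$ and $\kappa^k(g)=xg$. As $\kappa$
preserves the order and $\kappa^k$ is an order automorphism of $Y$, so is $\kappa$. It commutes with right
multiplication by $\Delta$. Put $g_i=\kappa^i(1)$ for $i\in\ZZ$, so that $g_{-1}=\xi^{-1}$, $g_1=zp'_1$ and
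$g_2=g_1p'_2$. Since $p_2'$ is an atom, $g_2$ covers $g_1$ in $Y$, and therefore $g_1$ covers $1$.

We claim that any $s$ covering $1$ in $Y$ is $g_1$ or $g_{-1}\Delta$. Such an $s$ is an arrow, so it is
simple. If $s\wedge\xi^{-1}\Delta=1$, then $\xi\cdot s$ is left weighted, so $xs\wedge\Delta=g_1$. From
$s\pre s\,x^s=xs$ we get $s\pre g_1$, and thus $s=g_1$. Otherwise $s\wedge\xi^{-1}\Delta$ is a nontrivial
element of $Y$, so it equals $s$, and $s$ appears in~(\ref{E:prefixes}). Two candidates must be
excluded.
\begin{itemize}
\item Write $p'_2\cdots p'_{k-1}\omega=z''p''_2\cdots p''_{k-1}$. By Lemma~\ref{L:G0}, the left normal form
of $x\omega$ is $(zp'_1)(z''p''_2)\,p''_3\cdots p''_{k-1}\,\xi$. Hence $\omega\not\pre x\omega$, so $x^\omega$ is
not positive and $\omega\notin Y$.
\item The conjugate of $x$ by $(\xi\omega)^{-1}\Delta$ has left normal form $(\xi\omega)\,p_1\cdots p_{k-1}$. It is
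not rigid, because $p_{k-1}\omega$ is simple.
\end{itemize}
This proves the claim. Applying powers of $\kappa$ and $\Delta$, we see that every element covering some
$g_i\Delta^j$ in $Y$ is again of this form. Each positive element of $Y$ is reached from $1$ by finitely
many covers, so $Y=\{g_i\Delta^j\mid i,j\in\ZZ\}$. As $\Delta$ is central, $\SC(x)$ consists of the cyclic
permutations of the normal form. They are distinct because $\xi$ occurs once.
\end{proof}

\subsection{Proof of Theorem~\ref{T:lower}}

Take a program of length $k-1\ge2$ computing a sequence $\theta$. Let $w_0$ be the word in $\mathcal P$ which
lists its instructions from right to left, with all memory bits $0$. Define $z_i\in\mathcal Q$ and words
$w_i$ by $w_i\,\omega=z_i\,w_{i+1}$, and put $x_i=w_i\,\xi\,\omega$.

In the computation of $w_i\omega$, a letter of $\mathcal Q$ moves leftwards through the word. After passing
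an instruction, this letter lists the $i$-th terms of the registers after that instruction. In $w_i$,
the memory bit of an instruction which applies $\Sigma$ to a sequence $u$ is $(\Sigma u)(i)$, and the
other memory bits are $0$. Both statements follow from the relations by induction on $i$ and on the
position in the program. In particular $z_i=(\theta(i),0,\dots,0)$. So Proposition~\ref{P:run} says:
\begin{itemize}
\item if $\theta(i)=0$, then $\p(x_i)=\omega$ and $\s(x_i)=x_{i+1}$;
\item if $\theta(i)=1$, then $x_i$ is rigid, $|\SC(x_i)|=k$, and $x_i$ is the only element of $\SC(x_i)$
whose last factor is $\xi$.
\end{itemize}
Words in $\mathcal P$ are in left normal form, so $x_i=x_j$ only if the words $w_i$ and $w_j$ coincide.

\medskip\noindent{\em Part 1.}
Use the program of Proposition~\ref{P:rare}, so that $k=O(n)$, and let $x=x_{n+1}$ and
$m=2^{n+1}n-1$. The first $m$ preferred prefixes along the orbit of $x$ equal $\omega$, and $\s^m(x)$ is
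rigid. Hence $\SC(x)$ consists of $k$ rigid elements and $t(x)\le m$. Also $x\in\SSS(x)$, since $x$ has the
same infimum and supremum as $\s^m(x)$.

Let $c\in Y$. After multiplying by a power of $\Delta$ we may assume $\inf(c)=0$. As $x^c$ is rigid,
$F(c)=c$, and Lemma~\ref{L:F} gives $\omega^m=F^m(1)\pre F^m(c)=c$. The pair $\omega\cdot\omega$ is left weighted,
so $\ell(c)=\sup(c)\ge m$. Therefore $m\le d(x)\le t(x)\le m$. Since $m\ge2^n$ and $k=O(n)$, this is at
least $2^{\varepsilon k}$ for a constant $\varepsilon>0$. Infinitely many values of $k$ occur, as there are
only finitely many programs of each length.

\medskip
For the other two parts we use programs in which the sequences to which $\Sigma$ is applied are exactly
$u_0[1],\dots,u_{n-1}[1]$. For such a program, Lemma~\ref{L:counter} and the description of the memory
bits give
\begin{equation}\label{E:period}
 x_i=x_j\iff i\equiv j\pmod{2^n}.
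\end{equation}

\medskip\noindent{\em Part 2.}
Let $\Phi$ be an instance of 3-SAT in $n$ variables. We may assume that the zero assignment does not
satisfy it. Let $\Psi$ be true when $\Phi$ is true or all $n$ variables are zero. It is given by a formula
of logarithmic depth in $1$, $+$ and $\cdot$, involving every variable. By Lemma~\ref{L:BC} we can write
down, in polynomial time, a program of the above kind computing
$\theta=\Psi(b_0[1],\dots,b_{n-1}[1])$, and hence also the elements $x_0$ and $x_1$.

We have $\theta(0)=1$. Let $i\ge1$ be minimal with $\theta(i)=1$. By Lemma~\ref{L:counter}, $i\le2^n$, with
equality if and only if $\Phi$ is unsatisfiable. The element $x_1$ slides to $x_i$, so both $\SC(x_0)$ and
$\SC(x_1)=\SC(x_i)$ have $k$ elements. These sets coincide if and only if $x_i=x_0$. By~(\ref{E:period}),
$x_0$ and $x_1$ are thus conjugate if and only if $\Phi$ is unsatisfiable. An algorithm as in the
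statement would decide 3-SAT in polynomial time.

\medskip\noindent{\em Part 3.}
Take the program which performs $n$ steps of~(\ref{E:counter}) with $g=1$ and then undoes everything. It
has length $O(n)$ and computes $0$. So $\s(x_i)=x_{i+1}$ for all $i$, and by~(\ref{E:period}) the element
$x_0$ lies on a sliding circuit of length $2^n$. \qed

\end{document}
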